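\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ld}{\backslash}
\newcommand{\aut}[1]{\mathrm{Aut}(#1)}
\newcommand{\dis}[1]{\mathrm{Dis}(#1)}
\newcommand{\ann}[1]{\mathrm{Ann}(#1)}
\numberwithin{equation}{section}

\begin{document}

\title{Subdirectly irreducible medial quandles without affine meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quandles, medial quandles, subdirectly irreducible algebras, quasi-reductive quandles.}
\subjclass[2020]{Primary: 08B26. Secondary: 20N02, 57K12.}

\begin{abstract}
We give a short proof of the theorem of Jedli\v cka, Pilitowska and Zamojska-Dzienio that a subdirectly irreducible medial quandle with at least three elements is latin or quasi-reductive. The proof examines a single right translation, and the only outside result it needs is Hilbert's basis theorem. The same translation yields their representation of subdirectly irreducible medial quandles and their division into four classes.
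\end{abstract}

\maketitle

\section{Introduction}

A \emph{quandle} is an algebra $(Q,\ast,\ld)$ in which, for all $x,y,z\in Q$,
\begin{enumerate}
\item $x\ast x=x$,
\item $x\ast(y\ast z)=(x\ast y)\ast(x\ast z)$,
\item $x\ld(x\ast y)=y=x\ast(x\ld y)$.
\end{enumerate}
Thus each \emph{left translation} $L_x\colon y\mapsto x\ast y$ is an automorphism fixing $x$. The \emph{orbits} of $Q$ are those of the group generated by the left translations, and $Q$ is \emph{connected} if it has one orbit. We call $Q$ \emph{medial} if it satisfies
\begin{equation}\label{eq:medial}
(x\ast y)\ast(u\ast v)=(x\ast u)\ast(y\ast v).
\end{equation}
The analogous laws involving $\ld$ follow from this one, because a map between quandles that preserves $\ast$ also preserves $\ld$. The basic examples are the \emph{Alexander quandles}, that is, $\Z[t,t^{-1}]$-modules with the operation $x\ast y=(1-t)x+ty$.

An algebra is \emph{subdirectly irreducible} (SI) if it has a least non-trivial congruence, its \emph{monolith}. Two kinds of quandles appear in the description of the SI medial ones. A quandle is \emph{latin} if all \emph{right translations} $R_y\colon x\mapsto x\ast y$ are bijective. It is \emph{quasi-reductive} if $L_a=L_b$ for two different elements $a,b$ of one orbit \cite[Definition 6.3]{JPZ}. Clearly no quandle is both.

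Let us review what is known. Finite SI medial quandles were described by Romanowska and Roszkowska \cite{RR89} in the 2-reductive case and by Roszkowska-Lech \cite{R99} in the involutory case. Kearnes \cite{K99} divided SI modes, and hence SI medial quandles, into types according to the blocks of the monolith. The general case was settled by Jedli\v cka, Pilitowska and Zamojska-Dzienio \cite[Main Theorem 6.4]{JPZ}: an SI medial quandle with at least three elements, finite or not, is latin or quasi-reductive. Their proof uses the representation of medial quandles by affine meshes and several further structure theorems from \cite{JPSZ}, a description of congruences in terms of meshes, Kearnes' types, and the local finiteness of SI $\Z[t,t^{-1}]$-modules. They obtain the last fact from a theorem of Jategaonkar \cite{Ja} and the finiteness of fields that are finitely generated as rings.

Our aim is to prove the theorem without these tools. We take a pair $(e,s)$ of different elements in the monolith and ask whether $s\ast e=e$. If so, one application of the medial law gives quasi-reductivity. If not, then $R_e$ is injective, and a maximal annihilator argument shows that $R_e$ already maps the orbit of $e$ onto its whole image. So there is only one orbit and $R_e$ is bijective.

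Several ingredients are not new. The facts in Section~\ref{sec:orbit} are standard, and we prove them for completeness. Commutativity of the displacement group goes back to Joyce \cite{J82}, orbit modules are taken from \cite{JPSZ,JPZ}, and congruences formed by the orbits of a normal subgroup appear in \cite[Theorem 6.1]{BLRY} and \cite{BS}. The idea of looking at an orbit on which the monolith is non-trivial comes from \cite[Theorem 3.6]{JPZ}. Lemma~\ref{lm:onto} is a known property of SI modules, which also follows from the theory of Matlis \cite{M58}. The computation in our first case is a mesh-free form of the last step in the proof of \cite[Main Theorem 6.4]{JPZ}. Finally, the acknowledgement in \cite{JPZ} reports that J.~D.~Cyr found a direct proof of quasi-reductivity for Kearnes' set type, which corresponds to our first case. We have not seen his argument, and it may coincide with ours in that case.

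The paper has the following structure. Section~\ref{sec:orbit} introduces the orbit module and Section~\ref{sec:main} contains the proof of the Main Theorem. The remaining sections are not needed for that proof. In Section~\ref{sec:rep} we recover, in a simpler form, the representation theorem of \cite{JPZ}, and in Section~\ref{sec:class} we deduce their division into four classes.

\subsection*{Notation and basic terminology}
We put $\Lambda=\Z[t,t^{-1}]$ and $\varphi=1-t\in\Lambda$. By Hilbert's basis theorem, $\Lambda$ is Noetherian. A module is SI if some non-zero element lies in all its non-zero submodules. The orbit of $e\in Q$ is denoted by $Qe$. A \emph{projection quandle} is one that satisfies $x\ast y=y$. A quandle is \emph{reductive} if, for some $m\geq 1$, it satisfies $R_y^m(x)=y$. We use freely that $L_{\alpha(x)}=\alpha L_x\alpha^{-1}$ for $\alpha\in\aut Q$.

\section{The orbit module}\label{sec:orbit}

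Let $Q$ be a medial quandle. Its \emph{displacement group}
\[
D=\dis Q=\langle L_xL_y^{-1}\mid x,y\in Q\rangle
\]
is normal in $\aut Q$. Its orbits are the orbits of $Q$, since $x\ast y=L_xL_y^{-1}(y)$ and $x\ld y=L_x^{-1}L_y(y)$. The law \eqref{eq:medial} says that $L_{x\ast y}L_u=L_{x\ast u}L_y$, that is, $L_yL_x^{-1}L_u=L_uL_x^{-1}L_y$. So, for a fixed $x$, the elements $L_yL_x^{-1}$ commute with one another. They generate $D$, hence $D$ is abelian.

It follows that the automorphism $\alpha\mapsto L_x\alpha L_x^{-1}$ of $D$ does not depend on $x$. Write $D$ additively and let $t$ act as this automorphism. Then $D$ is a $\Lambda$-module. Since $\alpha(x)\ast\beta(y)=\alpha L_x\alpha^{-1}\beta(y)$, and likewise for $\ld$ with $L_x^{-1}$, we have
\begin{equation}\label{eq:basic}
\begin{aligned}
\alpha(x)\ast\beta(y)&=\big((1-t)\alpha+t\beta\big)(x\ast y),\\
\alpha(x)\ld\beta(y)&=\big((1-t^{-1})\alpha+t^{-1}\beta\big)(x\ld y),
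\end{aligned}
\end{equation}
for all $\alpha,\beta\in D$ and $x,y\in Q$.

Fix $e\in Q$. Its stabilizer in $D$ is a submodule, because $L_e$ fixes $e$. Therefore the orbit $Qe$ has a unique $\Lambda$-module structure for which $\alpha\mapsto\alpha(e)$ is a homomorphism $D\to Qe$. This is the \emph{orbit module} of $e$. Its zero is $e$, and $\alpha\in D$ acts on it as the translation by $\alpha(e)$.

\begin{lemma}\label{lm:orbit}
Let $A=Qe$ be the orbit module of $e$, and let $a\in A$.
\begin{enumerate}
\item $R_e$ is an endomorphism of $Q$ and $R_e(Q)\subseteq A$.
\item $R_e(a)=\varphi a$, and $x\ast a=R_e(x)+ta$ for every $x\in Q$.
\item The submodule $\Lambda a$ is a block of a congruence of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $u=v=e$ in \eqref{eq:medial} and note that $x\ast e=L_x(e)\in A$. Now let $a=\alpha(e)$ with $\alpha\in D$. By \eqref{eq:basic}, $a\ast e=(\varphi\alpha)(e)$ and $x\ast a=(t\alpha)(x\ast e)$, which is (2). By \eqref{eq:basic} again, the orbits of the subgroup $\Lambda\alpha\leq D$ form a congruence. The one containing $e$ is $\Lambda a$, which gives (3).
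\end{proof}

\section{Latin versus quasi-reductive}\label{sec:main}

We need one fact about modules.

\begin{lemma}\label{lm:onto}
Let $A$ be a $\Lambda$-module and let $s\in A$ lie in every non-zero submodule. If $\varphi s\neq 0$, then $\varphi A=A$.
\end{lemma}

\begin{proof}
Since $\varphi s\neq 0$, we have $s=r\varphi s$ for some $r\in\Lambda$. Suppose that $\varphi A\neq A$. As $\Lambda$ is Noetherian, among the elements outside $\varphi A$ there is one, say $a$, with a maximal annihilator. The element $b=(1-r\varphi)a$ also lies outside $\varphi A$, and $\ann a\subseteq\ann b$. Since $a\neq 0$, we have $s=qa$ for some $q\in\Lambda$. Then $qb=(1-r\varphi)s=0$ while $qa\neq 0$, contrary to the choice of $a$.
\end{proof}

\begin{mthm}\label{thm:main}
Let $Q$ be an SI medial quandle with at least three elements. Then $Q$ is latin or quasi-reductive.
\end{mthm}

\begin{proof}
On a projection quandle every equivalence is a congruence, so $Q$ is not a projection quandle. Hence the orbits form a non-trivial congruence, and the monolith contains a pair $(e,s)$ with $e\neq s\in Qe$. Let $A=Qe$ be the orbit module of $e$. Every non-trivial congruence contains $(e,s)$, so by Lemma~\ref{lm:orbit}(3) the element $s$ lies in every non-zero submodule of $A$.

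\smallskip
\emph{Case 1: $s\ast e=e$.} For all $x,y\in Q$,
\[
(s\ast x)\ast(e\ast y)=(s\ast e)\ast(x\ast y)=(e\ast e)\ast(x\ast y)=(e\ast x)\ast(e\ast y).
\]
Since $L_e$ is onto, $L_{s\ast x}=L_{e\ast x}$. The elements $s\ast x$ and $e\ast x$ both lie in $Qx$. If they differ for some $x$, then $Q$ is quasi-reductive. If they never differ, then $L_s=L_e$, and again $Q$ is quasi-reductive.

\smallskip
\emph{Case 2: $s\ast e\neq e$.} The kernel of the endomorphism $R_e$ does not contain $(e,s)$, so $R_e$ is injective. Moreover $\varphi s=s\ast e$ is not the zero of $A$, so Lemma~\ref{lm:onto} gives
\[
R_e(A)=\varphi A=A\supseteq R_e(Q).
\]
Injectivity now forces $Q=A$. Thus $x\ast y=\varphi x+ty$ for all $x,y\in Q$, with $\varphi$ acting bijectively, and $Q$ is latin.
\end{proof}

\begin{remark}
After \cite[Theorem 4.5]{JPZ}, a second route to the latin case is sketched, in which a Mal'cev operation on the blocks of the monolith is lifted to a Mal'cev term of $Q$. This shortcut is not available for all infinite quandles. For an odd prime $p$, the Pr\"ufer group $\Z_{p^\infty}$ with $t=-1$ is an SI latin quandle \cite[Example 4.4]{JPZ}. Both its operations are $2x-y$, so every ternary term operation is $kx+ly+mz$ with exactly one of the integers $k,l,m$ odd. Since no non-zero integer annihilates $\Z_{p^\infty}$, the Mal'cev identities would force $k=m=1$. The first proof of \cite[Theorem 4.5]{JPZ} is not affected.
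\end{remark}

\section{Representation of subdirectly irreducible medial quandles}\label{sec:rep}

The translation $R_e$ also provides coordinates for the elements outside $Qe$. This leads to the following construction.

\begin{de}\label{de:QAB}
Let $A$ be a $\Lambda$-module and let $B\subseteq A$ be a union, possibly empty, of cosets of $\varphi A$. Let $\overline B=\{\overline b\mid b\in B\}$ be a copy of $B$ disjoint from $A$. Define $\rho\colon A\cup\overline B\to A$ by $\rho(a)=\varphi a$ and $\rho(\overline b)=b$. We denote by $Q(A,B)$ the set $A\cup\overline B$ with the multiplication
\begin{equation}\label{eq:QAB}
x\ast a=\rho(x)+ta,\qquad x\ast\overline b=\overline{\varphi\rho(x)+tb},
\end{equation}
for $x\in A\cup\overline B$, $a\in A$ and $b\in B$.
\end{de}

\begin{lemma}\label{lm:QAB}
$Q(A,B)$ is a medial quandle, and
\begin{equation}\label{eq:rho}
\rho(x\ast y)=\varphi\rho(x)+t\rho(y)\qquad\text{for all }x,y\in Q(A,B).
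\end{equation}
\end{lemma}

\begin{proof}
The permutation $b\mapsto\varphi\rho(x)+tb=b+\varphi(\rho(x)-b)$ of $A$ preserves each coset of $\varphi A$. So $\ast$ is well defined and the left translations are bijective, which defines $\ld$. Idempotency and \eqref{eq:rho} are immediate from \eqref{eq:QAB}. Put $w=\varphi\rho(x)+t\rho(y)+t\rho(u)$. Then
\[
(x\ast y)\ast(u\ast a)=w+t^2a,\qquad (x\ast y)\ast(u\ast\overline b)=\overline{\varphi w+t^2b}.
\]
As $w$ is symmetric in $y$ and $u$, the law \eqref{eq:medial} holds. Its case $y=x$ is left distributivity.
\end{proof}

\begin{thm}\label{thm:rep}
Up to isomorphism, the SI medial quandles with at least three elements are exactly the quandles $Q(A,B)$ such that
\begin{enumerate}
\item[(a)] $A$ is an SI module,
\item[(b)] $\varphi A\cup B$ generates the group $A$,
\item[(c)] $B=\emptyset$ if $\varphi$ acts injectively on $A$.
\end{enumerate}
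In such a quandle $A$ is an orbit. The quandle is latin if $\varphi$ acts injectively on $A$, and quasi-reductive otherwise.
\end{thm}

\begin{proof}
Let $Q$ be an SI medial quandle with at least three elements. Take $e$, $s$ and $A$ as in the proof of Main Theorem~\ref{thm:main}, so that (a) holds. Put $\rho=R_e$ and $B=\rho(Q\setminus A)$.

We claim that $\rho$ is injective on $Q\setminus A$. Consider the equivalence
\[
x\mathrel\theta y\quad\Longleftrightarrow\quad x=y,\ \text{ or }\ x,y\notin A\text{ and }\rho(x)=\rho(y).
\]
Let $x\mathrel\theta y$ with $x\neq y$, let $z\in Q$, and let $\circ$ be $\ast$ or $\ld$. Since $\rho$ is an endomorphism, the pairs $(z\circ x,z\circ y)$ and $(x\circ z,y\circ z)$ lie in its kernel. The first pair lies outside $A$, and so does the second if $z\notin A$. If $z\in A$, then $x\circ z=y\circ z$, because $L_x$ and $L_y$ induce the same permutation of $A$ by Lemma~\ref{lm:orbit}(2). Hence $\theta$ is a congruence. It does not contain $(e,s)$, so it is trivial, and the claim follows.

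By \eqref{eq:basic}, $\rho(\alpha(x))=\rho(x)+\varphi(\alpha(e))$ for $\alpha\in D$, so $B$ is a union of cosets of $\varphi A$. For $b\in B$, let $\overline b$ be the element of $Q\setminus A$ that $\rho$ maps to $b$. The first formula in \eqref{eq:QAB} is Lemma~\ref{lm:orbit}(2). The second holds because $x\ast\overline b\notin A$ and $\rho(x\ast\overline b)=\rho(x)\ast b=\varphi\rho(x)+tb$. Thus $Q=Q(A,B)$. The generators $L_xL_e^{-1}$ of $D$ send $e$ to the elements $\rho(x)$, which gives (b). If $\varphi$ is injective on $A$, we are in Case 2 of Main Theorem~\ref{thm:main}, where $Q=A$. This gives (c).

\smallskip
Conversely, let $Q=Q(A,B)$ satisfy (a)--(c). If $|A|=2$, then $\varphi A=0$ and (b) gives $B\neq\emptyset$, so in all cases $|Q|\geq 3$. For $c\in A$, let $\tau_c$ be the permutation $a\mapsto a+c$, $\overline b\mapsto\overline{b+\varphi c}$ of $Q$. We have $L_xL_0^{-1}=\tau_{\rho(x)}$, so by (b) every $\tau_c$ lies in $\dis Q$. In particular, $A$ is an orbit. If $\varphi$ is injective on $A$, then $Q=A=\varphi A$ by (b) and (c), and $Q$ is latin. Otherwise choose $0\neq k\in A$ with $\varphi k=0$. Then $L_k=L_0$ and $Q$ is quasi-reductive.

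Let $\psi$ be a congruence of $Q$ with $x\mathrel\psi y$ for some $x\neq y$. It is invariant under all $\tau_c$ and under $L_0^{\pm1}$. Hence $\psi$ restricts on $A$ to the congruence modulo a submodule $M$. We check that $M\neq 0$.
\begin{itemize}
\item If $x,y\in A$, then $x-y\in M$.
\item If $x,y\in\overline B$, then $\rho(x)=x\ast 0$ and $\rho(y)=y\ast 0$ are different and $\psi$-related.
\item If $x\in A$ and $y\in\overline B$, then $k$ exists by (c). Since $\tau_k$ fixes $y$, we get $(x+k)\mathrel\psi y\mathrel\psi x$, and $k\in M$.
\end{itemize}
By (a), some $s\neq 0$ lies in every non-zero submodule of $A$. So every non-trivial congruence of $Q$ contains $(0,s)$, and $Q$ is SI.
\end{proof}

\begin{remark}
Suppose that $\varphi$ is not injective on $A$, and let $C$ contain one representative of each coset in $B$. The quandle $\mathcal{SIQ}(A,t,C)$ of \cite[Theorem 7.10]{JPZ} is defined on $A\cup(\varphi A\times C)$. The map that fixes $A$ pointwise and sends $(a,i)$ to $\overline{a+i}$ turns its four defining formulas into \eqref{eq:QAB}. So Theorem~\ref{thm:rep} contains that representation theorem.
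\end{remark}

\section{Classification}\label{sec:class}

We finish by deriving \cite[Theorems 4.7 and 9.1]{JPZ}.

\begin{thm}
An SI medial quandle has exactly one of the following properties:
\begin{enumerate}
\item it is latin;
\item it is infinite, connected and quasi-reductive;
\item it is reductive;
\item it is infinite and quasi-reductive, but neither connected nor reductive.
\end{enumerate}
In particular, a finite SI medial quandle is latin or reductive.
\end{thm}

\begin{proof}
A two-element quandle is a projection quandle and has property (3) only. So let $Q=Q(A,B)$ be as in Theorem~\ref{thm:rep}. If $Q$ is connected, then $B=\emptyset$ and $\varphi A=A$. In this case the right translations are onto, so $Q$ is not reductive. Latin quandles are connected and are not quasi-reductive. Hence the four properties exclude one another.

By Main Theorem~\ref{thm:main}, it remains to show that $Q$ is reductive if it is finite and not latin. Choose $m$ with $\varphi^{m+1}A=\varphi^mA$. Then $\varphi$ is onto, hence injective, on the finite module $\varphi^mA$. So this module meets the non-zero kernel of $\varphi$ trivially, and $\varphi^mA=0$ because $A$ is SI. By \eqref{eq:rho},
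\[
\rho(R_y^m(x))-\rho(y)=\varphi^m(\rho(x)-\rho(y))=0.
\]
Since $L_z$ depends only on $\rho(z)$, we conclude that $R_y^{m+1}(x)=R_y^m(x)\ast y=y\ast y=y$.
\end{proof}

\end{document}
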